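# Predictions of the Constrained Exceptional Supersymmetric Standard Model at Small Singlet–Higgs Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Numerical scans of the constrained exceptional supersymmetric standard model (cE$_6$SSM) have led to the prediction that the gauginos lie at the bottom of its spectrum. We solve the one-loop model analytically for small singlet–Higgs coupling $\lambda$ and determine how much of this prediction holds there. To leading order in the small Yukawa couplings, and for arbitrary exotic Yukawa couplings, symmetry breaking requires $m_0\ge1.18\,M_{1/2}$ at a supersymmetry scale of 10 TeV. Every squark and slepton, including the lighter stop, is then heavier than the running gluino mass $M_3$. The rest of the hierarchy can be inverted. For universal exotic quark couplings we derive $M_3\le0.69\,|\mu|\tan\beta$ and construct solutions that approach $0.67\,|\mu|\tan\beta$. In these solutions the Higgsinos, the exotic quarks and the $Z'$ boson are all lighter than the gluino, and the exotic quark mass lies between $0.66\,M_{Z'}$ and $0.98\,M_{Z'}$. We give benchmark points with a 5 TeV $Z'$ and gluino masses up to 14 TeV.

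## 1 Introduction

In the minimal supersymmetric standard model (MSSM) the Higgsino mass $\mu$ is unrelated to supersymmetry (SUSY) breaking, yet electroweak symmetry breaking (EWSB) requires the two scales to be similar. The exceptional supersymmetric standard model (E$_6$SSM) [1] explains this with a gauged $U(1)_N\subset E_6$. A singlet $S$ breaks $U(1)_N$, generates $\mu$ through the coupling $\lambda SH_dH_u$, and gives mass to a $Z'$ boson and to exotic quarks.

Athron, King, Miller, Moretti and Nevzorov introduced the constrained version (cE$_6$SSM), with universal soft terms $m_0$, $M_{1/2}$ and $A_0$ [2, 3]. Their scans gave $m_0>M_{1/2}$. They concluded that the gluino, two neutralinos and a chargino are among the lightest sparticles everywhere in parameter space. The Higgsinos were expected to be much heavier, because EWSB appeared to need a sizeable $\lambda$.

Later numerical work included the 125 GeV Higgs boson [4], fine tuning [5] and dark matter [6]. In the benchmarks of Refs. [2, 5] the gluino mass is at most about $M_{Z'}/2$. Light Higgsinos appear in the scan of Ref. [6] and in a related model [7]. We know of no analytic determination of the allowed region, and of no published cE$_6$SSM benchmark with the gluino heavier than the $Z'$, although such points may lie unremarked within the scans.

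The obstacle to small $\lambda$ was identified by Langacker and Wang in other $E_6$ models [8]. When $\lambda$ is small compared with the new gauge coupling, $m_{H_u}^2$ must stay positive while $m_S^2$ turns negative. With universal soft terms and unified Yukawa couplings they found that this does not happen.

In this Letter we show that it does happen in the cE$_6$SSM with the measured top mass, and we find the resulting region in closed form. This gives a derivation of the inequality between $m_0$ and $M_{1/2}$ with its best constant, a nearly optimal upper bound on the gluino mass, and solutions in which the gluino is heavier than the $Z'$.

We build on the solution for a single Yukawa coupling by Ibáñez and López [9] and its extension to several couplings [10]. Ellwanger, Rausch de Traubenberg and Savoy used a small-$\lambda$ expansion, and an $A_0$-independent bound on $m_{H_u}^2$, in the constrained next-to-minimal model [11]. The cancellation in $m_{H_u}^2$ is of the kind known from the hyperbolic branch and focus point of the MSSM [12]. Here $\mu$, $B\mu$ and $M_{Z'}$ are not free, and the new results come from solving for them as well.

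Section 2 fixes the notation and section 3 solves the renormalisation group equations (RGEs). Section 4 derives the bounds, section 5 presents the spectrum and benchmarks, and section 6 concludes.

## 2 The E$_6$SSM

The matter consists of three $27$'s of $E_6$, without the heavy right-handed neutrinos, and a vector-like doublet pair $H'$, $\overline{H'}$. The charge $\sqrt{40}\,Q^N$ equals $1$ for $Q,u^c,e^c$, $2$ for $d^c,L$, $-2$ for $H_u,D$, $-3$ for $H_d,\overline D$, and $5$ for $S$. We keep the same Yukawa couplings as Ref. [2]:

$$
\lambda SH_dH_u+\lambda_\alpha SH^d_\alpha H^u_\alpha+\kappa_iSD_i\overline D_i+h_tH_uQt^c+h_bH_dQb^c+h_\tau H_dL\tau^c. \tag{1}
$$

Here $\alpha=1,2$ labels the inert Higgs doublets and $i=1,2,3$ the exotic quarks. We neglect the small gauge kinetic mixing. With $\langle S\rangle=s/\sqrt2$,

$$
M_{Z'}^2=\tfrac58g_1'^2s^2,\qquad \mu=\frac{\lambda s}{\sqrt2},\qquad \mu_{D_i}=\frac{\kappa_is}{\sqrt2},\qquad x\equiv\frac{\mu^2}{M_{Z'}^2}=\frac{4\lambda^2}{5g_1'^2}. \tag{2}
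$$

The $U(1)_N$ D-term adds $\sqrt{40}\,Q^NM_{Z'}^2/10$ to each scalar mass squared.

For $s\gg v=246$ GeV the tree-level minimisation conditions, Eqs. (12)–(14) of Ref. [3], become

$$
\begin{aligned}
m_S^2&=-\tfrac12M_{Z'}^2,\\
m_{H_u}^2&=(\tfrac15-x)M_{Z'}^2+N\cot^2\beta,\\
m_{H_d}^2&=(\tfrac3{10}-x)M_{Z'}^2+N,
\end{aligned}\tag{3}
$$

where $N\equiv|\mu A_\lambda|\tan\beta=m_A^2\sin^2\beta$ and $m_A$ is the pseudoscalar Higgs mass. The sign of $\lambda$ is chosen so that $m_A^2>0$. Thus $m_{H_u}^2>0$ whenever $x\le1/5$, that is $|\lambda|\le g_1'/2$.

To check stability we also need the light Higgs mass. We set $H_u^0=h\sin\beta$ and $H_d^0=h\cos\beta$ in the tree-level potential and eliminate the radial mode of $S$. With $\eta=1-A_\lambda^2/m_A^2$, this gives

$$
m_h^2=M_Z^2\cos^22\beta+\tfrac12\lambda^2v^2\sin^22\beta+v^2\left[\tfrac25(2+\cos^2\beta)\lambda^2\eta-\frac{8\lambda^4\eta^2}{5g_1'^2}\right]. \tag{4}
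$$

## 3 The Constrained E$_6$SSM

At the unification scale $M_X$ all gauge couplings equal $g_0$. The soft scalar masses, trilinear couplings and gaugino masses there equal $m_0$, $A_0$ and $M\equiv M_{1/2}>0$, all real. We use the variable $\ell=\ln(M_X/Q)/8\pi^2$, which runs from $0$ to its low energy value $T$. The solution proceeds in four steps.

**1. The RGEs are written in symmetric form.**

Let $p,q$ label the couplings in Eq. (1). Let $y_p$ be the square of the coupling, and let $w_p=6,6,2,2,3$ for couplings of type $h_t,h_b,h_\tau,\lambda,\kappa$. A multiplet $i$ has dimension $d_i$ and Casimirs $C_j(i)$, where $j$ labels the gauge factors. Define

$$
K_{pq}=\sum_{i\in p\cap q}\frac1{d_i},\qquad \Sigma_p=\sum_{i\in p}m_i^2,\qquad X_p=\Sigma_p+A_p^2,\qquad \Delta_p=\int_0^\ell y_pX_p\,d\ell',
$$

$$
\gamma_{pj}=2\sum_{i\in p}C_j(i),\qquad G_p^{(n)}=\sum_j\gamma_{pj}\,g_j^2\,(M_j/M)^n .
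$$

The one-loop RGEs are then

$$
\begin{aligned}
(\ln y_p)'&=G_p^{(0)}-\sum_qK_{pq}w_qy_q,\\
A_p'&=G_p^{(1)}M-\sum_qK_{pq}w_qy_qA_q,\\
\Sigma_p'&=2G_p^{(2)}M^2-\sum_qK_{pq}w_qy_qX_q,
\end{aligned}\tag{5}
$$

and the individual masses are

$$
m_i^2=m_0^2+c_iM^2-\frac1{d_i}\sum_{q\ni i}w_q\Delta_q. \tag{6}
$$

The traces $\mathrm{Tr}\,Q^Ym^2$ and $\mathrm{Tr}\,Q^Nm^2$ do not appear. They vanish at $M_X$, and anomaly cancellation makes their RGEs homogeneous.

The gauge sector runs as $g_j^2/g_0^2=M_j/M=1/\xi_j$, with $\xi_j=1+b_jg_0^2\ell$ and $(b_3,b_2,b_1,b_N)=(0,4,48/5,47/5)$. The gauge integrals are

$$
\begin{aligned}
E_p&\equiv e^{\int G_p^{(0)}}=\prod_j\xi_j^{\gamma_{pj}/b_j}, &
f_p&\equiv\int G_p^{(1)}=\sum_j\frac{\gamma_{pj}}{b_j}(1-\xi_j^{-1}),\\
\sigma_p&\equiv2\int G_p^{(2)}=\sum_{i\in p}c_i, &
c_i&=\sum_j\frac{2C_j(i)}{b_j}(1-\xi_j^{-2}),
\end{aligned}\tag{7}
$$

where $b_3=0$ is understood as a limit. In the order $(3,2,1,N)$,

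$$
\gamma_t=(\tfrac{16}3,3,\tfrac{13}{15},\tfrac3{10}),\qquad \gamma_\kappa=(\tfrac{16}3,0,\tfrac4{15},\tfrac{19}{10}),\qquad \gamma_\lambda=(0,3,\tfrac35,\tfrac{19}{10}).
$$

**2. The soft terms are bounded independently of the Yukawa couplings.**

(i) $K$ is the Gram matrix of the vectors that list the fields in each coupling. These vectors are linearly independent, because every coupling except $\lambda$ contains a field that occurs in no other. Hence $\|V\|^2=V^{\rm T}K^{-1}V$ defines a norm.

(ii) Eq. (5) gives

$$
(\|A\|^2)'=2MA^{\rm T}K^{-1}G^{(1)}-2\sum_qw_qy_qA_q^2 .
$$

Set $B=\|A(0)\|+M\int_0^T\|G^{(1)}\|\,d\ell$. It follows that $\|A\|\le B$ and $\int_0^T\sum_qw_qy_qA_q^2\,d\ell\le B^2/2$.

(iii) In the equation for $\Sigma$, the term linear in $\Sigma$ likewise decreases the norm. Since $K_{qq}\le2$,

$$
\|\Sigma\|\le\|\Sigma(0)\|+2M^2\int_0^T\|G^{(2)}\|\,d\ell+B^2/\sqrt2 .
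$$

Therefore $|A_p|\le C\bar m$ and $|X_p|\le C\bar m^2$ at all scales, where $\bar m^2=m_0^2+M^2+A_0^2$. The constant $C$ depends only on the gauge sector.

**3. One coupling is integrated exactly in the background of the others.**

(i) Suppose that for a constant $n$ and given functions $\tilde E,\tilde A,\tilde\Sigma$,

$$
(\ln y)'=(\ln\tilde E)'-ny,\qquad A=\tilde A-I,\qquad \Sigma=\tilde\Sigma-n\Delta,\qquad I\equiv n\int_0^\ell yA\,d\ell' .
$$

Then $I$, $I^2$ and $n\Delta$ each satisfy an equation $F'+nyF=nyJ$ with $F(0)=0$. The sources are $J=\tilde A$, $\tilde A^2-A^2$ and $\tilde\Sigma+A^2$, respectively.

(ii) The solution is $F(T)=\int J\,d\omega$, where

$$
d\omega=ny\,e^{-n\int_\ell^Ty}\,d\ell=n\,y(T)\frac{\tilde E(\ell)}{\tilde E(T)}\,d\ell,\qquad \int d\omega=1-e^{-n\int_0^Ty}<1. \tag{8}
$$

Combining the three solutions gives $I(T)=\int\tilde A\,d\omega$ and

$$
n\Delta(T)=\int(\tilde\Sigma+A^2)\,d\omega=\int(\tilde\Sigma+\tilde A^2)\,d\omega-\Big(\int\tilde A\,d\omega\Big)^2. \tag{9}
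$$

(iii) The top coupling has this form with $n=6$ and

$$
\begin{aligned}
\tilde E&=E_t\,e^{-\int(\lambda^2+h_b^2)},\\
\tilde A&=A_0+f_tM-\int(\lambda^2A_\lambda+h_b^2A_b),\\
\tilde\Sigma&=3m_0^2+\sigma_tM^2-\Delta_\lambda-\Delta_b .
\end{aligned}\tag{10}
$$

A universal coupling $\kappa_i=\kappa$ has it with $n=11$. In that case $t\to\kappa$ in Eq. (10), and the background couplings are $\lambda,\lambda_1,\lambda_2$, each with coefficient 2.

**4. The result is expanded in the small couplings.**

(i) Let $\epsilon=\int_0^T(\lambda^2+h_b^2+h_\tau^2)\,d\ell$. By step 2, dropping the background terms in Eq. (10) changes $\Delta_t$ by $O(\epsilon\bar m^2)$, uniformly in $\kappa_i$ and $\lambda_\alpha$.

Let $\langle\cdot\rangle$ denote the average over $[0,T]$ with weight $E_p$. Define

$$
\bar f_p=\langle f_p\rangle,\qquad R_p=\langle\sigma_p\rangle+\langle f_p^2\rangle-\bar f_p^2,\qquad \rho_p=\frac{n\,y_p(T)}{E_p(T)}\int_0^TE_p\,d\ell .
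$$

At leading order $I(T)=\rho_p(A_0+\bar f_pM)$, and Eq. (9) becomes

$$
n\Delta_p=\rho_p\left[3m_0^2+R_pM^2+(1-\rho_p)(A_0+\bar f_pM)^2\right]. \tag{11}
$$

From here on all quantities are evaluated at $\ell=T$ unless stated otherwise.

(ii) Put $W=A_0+\bar f_tM$. For arbitrary $\kappa_i$ and $\lambda_\alpha$, the last two conditions in Eq. (3) are

$$
a_MM^2+a_WW^2+(\tfrac15-x)M_{Z'}^2+N\cot^2\beta=a_0m_0^2, \tag{12}
$$

$$
|\mu A_\lambda|\tan\beta=N=m_0^2+c_{H_d}M^2-(\tfrac3{10}-x)M_{Z'}^2, \tag{13}
$$

with

$$
a_0=1-\tfrac32\rho_t,\qquad a_M=\tfrac12\rho_tR_t-c_{H_u},\qquad a_W=\tfrac12\rho_t(1-\rho_t).
$$

(iii) We call the *universal case* that of equal $\kappa_i$ and small $\lambda_\alpha$, as in the main scans of Refs. [2, 5]. There we include $\int\lambda_\alpha^2\,d\ell$ in $\epsilon$. Put $k=9\rho_\kappa/11$ and $\delta=\bar f_t-\bar f_\kappa$. The first condition in Eq. (3) becomes

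$$
k\left[3m_0^2+R_\kappa M^2+(1-\tfrac{11}9k)(W-\delta M)^2\right]=m_0^2+c_SM^2+\tfrac12M_{Z'}^2. \tag{14}
$$

The trilinear coupling $A_\lambda=A_0+f_\lambda M-3\int h_t^2A_t-9\int\kappa^2A_\kappa$ is

$$
A_\lambda=(1-\tfrac12\rho_t-k)W-(\bar f_t-f_\lambda-k\delta)M. \tag{15}
$$

Eqs. (12)–(15) reduce the model at this order to algebra. Every $k$ in $(0,9/11)$ corresponds to a finite $\kappa(M_X)$.

## 4 Experimental and Theoretical Constraints

Dilepton searches exclude $E_6$ gauge bosons below about 4.5 TeV [13], so $s\gg v$ is well satisfied. We take the low scale to be 10 TeV and adopt

$$
g_0^2=0.92,\qquad T=0.35,\qquad h_t^2(T)=0.58. \tag{16}
$$

This corresponds to $M_X\simeq10^{16}$ GeV and $(g_3^2,g_2^2,g_1^2,g_1'^2)=(0.92,0.402,0.225,0.228)$. The values of $g_{1,2,3}$ and $h_t$ approximate the measured couplings evolved to 10 TeV, for $\tan\beta\gtrsim10$. Eq. (2) gives $x=3.50\lambda^2$, so $x\le1/5$ means $|\lambda|\lesssim0.24$.

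Column I of Tab. 1 lists the resulting constants, and we use it unless stated otherwise. Two-loop running lowers $M_3$ to about $0.7M$ [2]. To test the sensitivity to this, column II changes $g_0$ and the $b_j$ so that $M_3=0.7M$, keeping $T$ and the low energy couplings fixed. It is not a two-loop calculation.

| | I (one loop) | II (sensitivity test) |
|---|---|---|
| $g_0^2$ | 0.92 | 1.314 |
| $b_3,\ b_2,\ b_1,\ b_N$ | 0, 4, 9.6, 9.4 | 0.93, 4.93, 10.53, 10.33 |
| $E_t(T)/\int E_t,\quad E_\kappa(T)/\int E_\kappa$ | 7.41, 6.49 | 7.83, 6.87 |
| $\bar f_t,\ \langle\sigma_t\rangle,\ R_t$ | 1.593, 2.970, 3.250 | 1.74, 2.88, 3.09 |
| $\bar f_\kappa,\ R_\kappa$ | 1.272, 2.677 | 1.40, 2.57 |
| $f_\lambda,\ f_\kappa$ | 0.621, 1.890 | 0.62, 1.89 |
| $c_{H_u},\ c_{H_d},\ c_S$ | 0.353, 0.378, 0.125 | 0.322, 0.346, 0.117 |
| $c_{e^c},\ c_{u^c},\ c_{d^c}$ | 0.123, 1.775, 1.750 | 0.115, 1.51, 1.49 |
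| $\rho_t$ | 0.470 | 0.445 |
| $a_0,\ a_M,\ a_W$ | 0.295, 0.411, 0.1246 | 0.333, 0.364, 0.123 |

*Table 1: Constants in Eqs. (12)–(15). The averages are integrals of the elementary functions (7), evaluated by Simpson's rule.*

All three coefficients $a_0,a_M,a_W$ are positive. The sign of $a_0$ is what removes the obstacle of Ref. [8]. It requires only $h_t^2(T)<0.82$, which holds with a wide margin.

**The bound on $m_0$.** For $x\le1/5$ every term on the left of Eq. (12) is non-negative. This implies $\bar m=O(m_0)$, so the neglected terms are $O(\epsilon m_0^2)$. It also gives, for arbitrary $A_0$, $\kappa_i$ and $\lambda_\alpha$,

$$
m_0\ge\sqrt{a_M/a_0}\;M_{1/2}=1.18\,M_{1/2}. \tag{17}
$$

The constant is the best possible at this order. Equality is approached for $W=0$ and large $|\lambda|\tan\beta$, where Eqs. (13) and (15) give $M_{Z'}\ll m_0$.

**The bound on the gluino mass.** Now let $|\lambda|\le0.2$, so that $x\le0.14$. Define $\hat m^2=(a_MM^2+a_WW^2)/a_0$ and write

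$$
M=0.847\,\hat m\cos\theta,\qquad |W|=1.539\,\hat m\sin\theta .
$$

Eq. (12) gives $m_0^2\ge\hat m^2+(\frac15-x)M_{Z'}^2/a_0$. We have $(\frac15-x)/a_0\ge\frac3{10}-x$ for $x\le0.158$. Hence Eq. (13) implies

$$
N\ge\hat m^2+c_{H_d}M^2=\hat m^2(1+0.271\cos^2\theta). \tag{18}
$$

By step 2(ii), $|A_\lambda|$ is at most a fixed multiple of $\hat m$. So the ratio $M/(|\mu|\tan\beta)=M|A_\lambda|/N$ is bounded by a constant that does not depend on $\kappa_i$ or $\lambda_\alpha$.

In the universal case we can find this constant almost exactly. The larger eigenvalue of the quadratic form in $(\cos\theta,\sin\theta)$ gives

$$
R_\kappa M^2+(|W|+\delta M)^2\le2.65\,\hat m^2\le2.65\,m_0^2 .
$$

The bracket in Eq. (14) is therefore at most $5.65\,m_0^2$, and

$$
k>0.176. \tag{19}
$$

Eq. (15) then gives $|A_\lambda|\le0.589|W|+0.916M$, so

$$
\frac{M}{|\mu|\tan\beta}\le\frac{0.768\sin\theta\cos\theta+0.658\cos^2\theta}{1+0.271\cos^2\theta}.
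$$

The right side is below $0.69$ provided $0.768\sin\theta\cos\theta+0.471\cos^2\theta<0.69$. The maximum of this expression is $\frac12\big(0.471+\sqrt{0.471^2+0.768^2}\big)=0.686$. Since $M_3=M$ at one loop,

$$
M_3\le0.69\,|\mu|\tan\beta. \tag{20}
$$

Both bounds remain valid at smaller $\tan\beta$. There $\rho_t$ is larger, which reduces $a_0$, $a_0/a_M$ and $a_0/a_W$.

With column II the same steps give $m_0\ge1.04\,M_{1/2}\simeq1.5\,M_3$ and $M_3\le0.66\,|\mu|\tan\beta$. A 5% change in $h_t^2$ moves the constant in Eq. (17) by about 10% and that in Eq. (20) by about 20%.

**A bound without expansion.** Suppose that the low energy spectrum satisfies

$$
\Sigma_p(T)>\sigma_p(T)M^2\quad\text{for every }p. \tag{21}
$$

Integrating Eq. (5) from the low scale gives

$$
\Sigma_p(\ell)=\big[\Sigma_p(T)-\sigma_p(T)M^2\big]+\sigma_p(\ell)M^2+\sum_qK_{pq}w_q\int_\ell^Ty_qX_q\,d\ell' .
$$

All $K_{pq}$ are non-negative. At the largest $\ell$ where some $\Sigma_p$ vanished, the right side would be positive, which is a contradiction. So every $X_p$ is positive and every $\Delta_p$ increases with $\ell$.

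Now insert the first form of Eq. (9) into $m_{H_u}^2=m_0^2+c_{H_u}M^2-3\Delta_t-\Delta_\lambda$. By Eqs. (8) and (10), the background can only increase $d\omega$ at fixed $h_t(T)$. Also $\int\Delta_p\,d\omega\le\Delta_p(T)$ for $p=\lambda,b$. Dropping the non-negative $A_t^2$ term and using Eq. (3), we obtain

$$
a_0m_0^2+\tfrac14\big(m_{d^c}^2-m_{b^c}^2\big)\ge\big(\tfrac12\rho_t\langle\sigma_t\rangle-c_{H_u}\big)M^2+\tfrac15M_{Z'}^2-\mu^2. \tag{22}
$$

The coefficient of $M^2$ is $0.345$. Under condition (21), this inequality holds at one loop for Yukawa couplings of any size.

## 5 Predictions of the cE$_6$SSM

### 5.1 Overview of the spectrum and signatures

#### 5.1.1 SUSY spectrum

All masses below are running masses. For the stop, eliminating $\Delta_t$ from Eq. (6) gives

$$
m_{t^c}^2=\tfrac13m_0^2+(c_{u^c}-\tfrac23c_{H_u})M^2+\tfrac23m_{H_u}^2 ,
$$

and the left-handed stop is heavier. For $x\le1/5$ the last term is positive, as are all the sfermion $U(1)_N$ D-terms. Left–right mixing is suppressed by $v/m_0$. Eq. (17) therefore yields

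$$
m_{\tilde l}\ge1.23\,M_3,\qquad m_{\tilde t_1}\ge1.41\,M_3,\qquad m_{\tilde q}\ge1.77\,M_3, \tag{23}
$$

where $\tilde l$ is any slepton and $\tilde q$ is a squark of the first two families. The ordering of gauginos and sfermions found in Ref. [2] thus holds in this whole region, for any exotic couplings. The gap need not be large.

The Higgsinos behave differently. Eq. (20) forces them above the gluino only for $\tan\beta\lesssim1.4$, and section 5.2 shows that at large $\tan\beta$ they can be far below it. The bound still has consequences in the universal case. Since $M_1=0.244M$, a Higgsino lighter than the bino requires $\tan\beta>5.9$. A gluino above 2 TeV, as searches indicate [14], requires $|\mu|\tan\beta\gtrsim3$ TeV.

#### 5.1.2 Exotic spectrum and signatures

In the universal case Eq. (14) fixes the exotic quark mass. Tab. 1 gives $\kappa^2=0.721k$, and hence $\mu_D^2=2.52\,k\,M_{Z'}^2$.

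Eq. (19) bounds $k$ from below. It also shows that $kR_\kappa>c_S$, so Eq. (14) gives $k\le\frac13+M_{Z'}^2/6m_0^2$. For $M_{Z'}\le m_0/2$ it follows that

$$
0.66\,M_{Z'}<\mu_D<0.98\,M_{Z'}. \tag{24}
$$

The exotic quarks are then lighter than the $Z'$, but the decay $Z'\to D\overline D$ is closed. A measurement of $M_{Z'}$ would determine their mass to about 20%.

### 5.2 Heavy gluino benchmarks

#### 5.2.1 The benchmark input parameters

We now construct a family of solutions of Eqs. (12)–(15). Take

$$
\tan\beta\ge10,\qquad 1.5/\tan\beta\le|\lambda|\le0.2,\qquad A_0=-2.6M. \tag{25}
$$

Then $W=-1.007M$ and $A_\lambda=-(1.742-1.328k)M$. We use units with $m_0=1$ and let $z=M_{Z'}$ vary over $[0,\frac12]$.

(i) With $N$ given by the right side of Eq. (13), Eq. (12) is linear in $M^2$:

$$
0.537M^2=0.295-(\tfrac15-x)z^2-N\cot^2\beta .
$$

Its solution satisfies $0.43<M^2<0.55$ and $0.92<N<1.21$.

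(ii) The left side of Eq. (14) is concave in $k$. It vanishes at $k=0$ and exceeds the right side at $k=9/11$. There is therefore a unique root, continuous in $z$, and

$$
k\le\frac{1.125+c_SM^2}{3+R_\kappa M^2}<0.29 .
$$

Hence $|A_\lambda|>1.356M$.

(iii) The left side of Eq. (13) is $1.87|\lambda|\tan\beta\,z|A_\lambda|$. It vanishes at $z=0$ and exceeds $1.24>N$ at $z=\frac12$. By continuity, all the conditions hold at some $z<\frac12$.

(iv) The solution is a local minimum. The sfermion masses are positive by Eq. (23), the inert singlet masses are manifestly positive, and $m_A^2>0$.

Each exotic squark or inert Higgs mass matrix has off-diagonal entry $\mu_pA_p$, where $\mu_p$ is the mass of the fermion partner. Here $A_\kappa=(-0.710+1.328\rho_\kappa)M$ and $A_{\lambda_\alpha}=(-1.979+1.328k)M$, so $|A_p|<2M$. The diagonal entries exceed $1+\mu_p^2-0.3z^2$. Since $|\mu_pA_p|\le\mu_p^2+A_p^2/4$, the eigenvalues exceed $1-0.3z^2-M^2>0$.

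Finally $A_\lambda^2<2m_A^2$, so $|\eta|\le1$. The bracket in Eq. (4) then exceeds $-0.05$, while $M_Z^2\cos^22\beta>0.13v^2$. Thus $m_h^2>0$.

On this family $M|A_\lambda|/N>1.356M^2/(1+0.378M^2)>0.5$. Together with Eq. (20), this gives

$$
0.5\,|\mu|\tan\beta<M_3\le0.69\,|\mu|\tan\beta,\qquad |\mu|<\mu_D<M_{Z'}<M_3/1.4. \tag{26}
$$

As $z$ and $\cot\beta$ tend to zero we find $M=0.741$, $k=0.206$, $|A_\lambda|=1.089$ and $N=1.208$. The ratio $M_3/(|\mu|\tan\beta)$ then tends to $0.67$, so Eq. (20) is within about 3% of the optimum at this order. In applications $\tan\beta$ must remain moderate so that $\epsilon$ is small.

#### 5.2.2 The benchmark spectra

Tab. 2 gives three solutions, which can be checked by substitution in Eqs. (12)–(15). Points B and C belong to the family (25). Point A has $|\lambda|\tan\beta=1$ and marks the crossing of the gluino and $Z'$ masses. The inert Higgsino masses are free; $\lambda_\alpha(T)=0.1$ gives 0.94 TeV.

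| | A | B | C |
|---|---|---|---|
| $\tan\beta$ | 10 | 10 | 15 |
| $\lvert\lambda(T)\rvert$ | 0.10 | 0.15 | 0.15 |
| $\kappa(T)$ | 0.45 | 0.41 | 0.40 |
| $k$ | 0.275 | 0.232 | 0.217 |
| $M_{1/2}/m_0$ | 0.636 | 0.700 | 0.723 |
| $M_{Z'}/m_0$ | 0.638 | 0.408 | 0.267 |
| $m_0$ | 7.8 | 12.3 | 18.7 |
| Higgsinos, $\lvert\mu\rvert$ | 0.94 | 1.40 | 1.40 |
| bino, $M_1$ | 1.2 | 2.1 | 3.3 |
| winos, $M_2$ | 2.2 | 3.8 | 5.9 |
| exotic quarks, $\mu_D$ | 4.2 | 3.8 | 3.7 |
| $M_{Z'}$ | 5.0 | 5.0 | 5.0 |
| gluino, $M_3$ | 5.0 | 8.6 | 13.6 |
| $m_{\tilde e_R}$ | 8.2 | 12.7 | 19.4 |
| $m_{\tilde t_1}$ | 8.0 | 13.0 | 20.1 |
| $m_A$ | 8.1 | 13.2 | 20.4 |
| $m_{\tilde u_R}$ | 10.4 | 16.9 | 26.1 |

*Table 2: Leading-order benchmark points with $A_0=-2.6M_{1/2}$ and $s=13.2$ TeV. Masses are in TeV.*

At points B and C the gluino is heavier than the Higgsinos, the other gauginos, the exotic quarks and the whole $Z'$ supermultiplet. The lightest MSSM-like neutralinos and chargino are Higgsinos. The ordering proposed in Ref. [2] is therefore not a general property of the model. In particular, a $Z'$ just above the present limit is compatible with a gluino far beyond the reach of the LHC. This needs only a mild cancellation in $m_S^2$, since $M_{Z'}^2/2m_0^2$ is 20%, 8% and 4% at the three points.

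We can estimate the neglected terms from the leading-order solution. All three points satisfy condition (21), and

$$
0<X_\lambda\le3m_0^2+\sigma_\lambda M^2+A_0^2<7m_0^2 .
$$

Also $\int\lambda^2d\ell\simeq0.34\lambda^2(T)\lesssim0.008$. Hence $\Delta_\lambda\lesssim0.06\,m_0^2$, compared with $a_0m_0^2=0.295\,m_0^2$. This lowers $M/m_0$ by at most about 10%. The bottom and tau couplings lower $N$ by roughly 4% at $\tan\beta=10$ and 9% at $\tan\beta=15$, which raises $M_3/M_{Z'}$. We estimate the net effect on $M_3/M_{Z'}$ to be within about 20%. This is well short of undoing the ratios 1.7 and 2.7 at points B and C.

## 6 Conclusions

We have reduced the one-loop cE$_6$SSM at small $\lambda$ to the algebraic equations (12)–(15). In this region the inequality between $m_0$ and $M_{1/2}$, previously a feature of scans, follows from EWSB alone. It holds for arbitrary exotic Yukawa couplings and places every squark and slepton above the gluino.

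The Higgsinos and the $Z'$ need not lie above the gluino. For universal $\kappa_i$ the restriction is instead $M_3\le0.69\,|\mu|\tan\beta$, and it is nearly saturated. On the solutions we constructed, the Higgsinos, exotic quarks, $Z'$ and gluino appear in that order of increasing mass, and the exotic quark mass is tied to $M_{Z'}$.

The numerical constants refer to the inputs (16), one-loop running and the tree-level potential. Apart from the conditional inequality (22), they hold at leading order in $\epsilon$. We expect higher orders and thresholds to shift them by some tens of per cent. The expansion does not cover the values $|\lambda|\simeq0.4$ of the benchmarks in Ref. [2], and we have established only local stability of the vacuum.

We have not computed the relic density or the loop-corrected Higgs mass. The benchmark stop masses lie in the range where the MSSM gives a Higgs boson near 125 GeV for $\tan\beta\gtrsim10$ [15], so Tab. 2 offers starting points for a two-loop fit.

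## References

[1] S. F. King, S. Moretti and R. Nevzorov, Phys. Rev. D 73 (2006) 035009, hep-ph/0510419.

[2] P. Athron, S. F. King, D. J. Miller, S. Moretti and R. Nevzorov, *Predictions of the Constrained Exceptional Supersymmetric Standard Model*, arXiv:0901.1192.

[3] P. Athron, S. F. King, D. J. Miller, S. Moretti and R. Nevzorov, *The Constrained Exceptional Supersymmetric Standard Model*, arXiv:0904.2169.

[4] P. Athron, S. F. King, D. J. Miller, S. Moretti and R. Nevzorov, arXiv:1206.5028.

[5] P. Athron, M. Binjonaid and S. F. King, arXiv:1302.5291.

[6] P. Athron, A. W. Thomas, S. J. Underwood and M. J. White, arXiv:1611.05966.

[7] P. Athron, D. Harries, R. Nevzorov and A. G. Williams, arXiv:1610.03374.

[8] P. Langacker and J. Wang, *U(1)′ Symmetry Breaking in Supersymmetric E₆ Models*, hep-ph/9804428.

[9] L. E. Ibáñez and C. López, Nucl. Phys. B 233 (1984) 511.

[10] D. Kazakov and G. Moultaka, hep-ph/9912271.

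[11] U. Ellwanger, M. Rausch de Traubenberg and C. A. Savoy, hep-ph/9611251.

[12] K. L. Chan, U. Chattopadhyay and P. Nath, hep-ph/9710473; J. L. Feng, K. T. Matchev and T. Moroi, hep-ph/9908309.

[13] ATLAS Collaboration, arXiv:1903.06248.

[14] ATLAS Collaboration, arXiv:2010.14293.

[15] E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081.
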